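\documentclass[oribibl,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cite}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\pagecross}{cr}
\DeclareMathOperator{\treewidth}{tw}
\DeclareMathOperator{\MSO}{MSO}
\DeclareMathOperator{\inc}{I}
\newcommand{\formula}[1]{\mbox{\normalfont\textsc{#1}}}

\title{A Short Proof of Fixed-Parameter Tractability for\\
$1$-page and $2$-page Crossing Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bannister and Eppstein that the $2$-page
crossing number can be computed in linear time when both it and the treewidth are
bounded. Their theorems on $2$-page planarity and on the $1$-page crossing number
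follow from the same argument. We enclose the edges of each page in the polygons of
a cactus, and show that $k$ crossings force at most $4k$ polygon sides to be missing
from the graph. Crossings can then be counted inside the polygons, and one planarity
condition decides whether the two cacti fit on a common spine. The result is a single
monadic second-order formula of length linear in $k$, obtained without enumerating or
planarizing crossings.
\end{abstract}

\pagestyle{plain}

\section{Introduction}

A \emph{$2$-page drawing} of a graph $G=(V,E)$ is specified by an ordering of $V$
along a line, the \emph{spine}, and a partition of $E$ into two \emph{pages} $E_1$
and $E_2$, which are drawn on opposite sides of the line. A \emph{crossing} is a pair
of edges of the same page whose four endpoints are distinct and alternate along the
spine. Only the cyclic order of the vertices matters, so we may regard the spine as a
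circle and each page as a set of chords in its own copy of the disk. The least
possible number of crossings is the \emph{$2$-page crossing number}
$\pagecross_2(G)$. Requiring $E_2=\emptyset$ gives the \emph{$1$-page crossing
number} $\pagecross_1(G)$.

Deciding whether $G$ is \emph{$2$-page planar}, meaning that $\pagecross_2(G)=0$, is
$\NP$-complete~\cite{CLR}. Bannister and Eppstein~\cite{BE14,BE18} proved that
$\pagecross_2(G)$ can nevertheless be computed in time $O(f(k,t)n)$, where $n=|V|$,
$k=\pagecross_2(G)$, $t$ is the treewidth of $G$, and $f$ is computable. They also
proved that $\pagecross_1(G)$ can be computed in time $O(f(\pagecross_1(G))n)$. Their
method is to describe drawings in monadic second-order logic and apply Courcelle's
theorem. The obstacle is that this logic cannot quantify over an ordering of the
vertices, so the spine has to be described indirectly.

\subsection{New results}

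We reprove these theorems at full strength, using one characterization of drawings
with few crossings (Lemma~\ref{lem:main}). It replaces each page by an
\emph{outline}, a cactus in which every edge of the page has both endpoints in one
block. A short induction shows that a page with $k$ crossings has an outline that
keeps every crossing inside a block and uses at most $4k$ edges that are not in the
graph. A formula can name these few edges individually. The cycles of the outline
then determine the crossings, and what remains is a question about two cacti, in
which crossings play no part.

For comparison, the proof in~\cite{BE14} uses three characterizations, with five, six
and seven conditions, for its three theorems. It enumerates $2^{O(k^2)}$ crossing
diagrams, planarizes the graph according to each of them, and transfers formulas
through three graph transformations. Its construction of a spine first modifies an
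embedding by flips and then uncrosses an Euler tour of a dual graph. We need none of
these steps. Our formula has length $O(k+1)$, and the $1$-page problem and $2$-page
planarity are its special cases $E_2=\emptyset$ and $k=0$. Beyond elementary facts
about graphs and the plane, we rely only on the theorems of Courcelle, Bodlaender and
Wagner stated in Section~\ref{sec:prelim}.

\subsection{Related work}

From Bannister and Eppstein we keep the use of Courcelle's theorem, which
Grohe~\cite{Gro} had applied to the ordinary crossing number. We also keep two ideas
from their treatment of $2$-page planarity: singling out the outer cycles of each
page, and splitting each vertex into two adjacent copies, one for each page.

The crossing-free part of our argument has close precedents. Hong and
Nagamochi~\cite{HN09,HN18} solved $2$-page embedding with prescribed pages in linear
time, related it to clustered planarity with two clusters, and reduced it to
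planarity testing. Fulek, Kyn\v{c}l, Malinovi\'c and P\'alv\"olgyi~\cite{FKMP}, in
proving a Hanani--Tutte theorem for two clusters, reduce each cluster to a cactus and
fill its cycles with wheels, as we do. They also obtain a separating curve by
thickening a tree, giving a topological version of a result of Biedl, Kaufmann and
Mutzel~\cite{BKM}; our Lemma~\ref{lem:spine} is a variant of that argument. Chaplick,
Kryven, Liotta, L\"offler and Wolff~\cite{CKLLW} express crossing conditions in
monadic second-order logic for $1$-page drawings whose boundary is a Hamiltonian
cycle of the graph. Our contribution is Lemma~\ref{lem:outline} and its use to bring
these ideas to bear on arbitrary drawings with few crossings.

Two of the three problems now have explicit dynamic programming algorithms. Kobayashi,
Ohtsuka and Tamaki~\cite{KOT} solve the $1$-page problem in time $2^{O(k\log k)}n$.
Ganian, M\"uller, Ordyniak, Paesani and Rychlicki~\cite{GMOPR} test $2$-page planarity
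in time $2^{O(t)}n$, using SPQR-trees and sphere-cut decompositions. These algorithms
are much faster than ours, but neither covers two pages with crossings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Blocks and cacti}

Graphs are finite and simple. Edgeless graphs have crossing number zero, so we assume
throughout that the input graph $G$ has an edge. A \emph{block} of a graph is a
maximal connected subgraph that has at least two vertices and no cut vertex of its
own. Two blocks share at most one vertex, and the bipartite graph recording which
vertices lie in which blocks is a forest~\cite{Die}. A \emph{cactus} is a graph, not
necessarily connected, each of whose blocks is a cycle or a single edge.

\subsection{Curves and disks}

We embed planar graphs in the sphere with piecewise linear edges, and use the
following standard facts (see~\cite{Die,MT}).
\begin{itemize}
\item Two disjoint arcs in a closed disk cannot have endpoints that alternate on its
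boundary.
\item If arcs in a closed disk run from an interior point to the boundary and are
otherwise disjoint, then they reach the boundary in the cyclic order in which they
leave that point.
\item An embedded forest has only one face, so any two of its vertices can be joined
by an arc whose interior avoids the forest.
\item A thin closed neighborhood of an embedded tree is a disk, and so is the closure
of its complement.
\end{itemize}

\subsection{Treewidth and graph minors}

We write $\treewidth(G)$ for the treewidth of $G$. An $n$-vertex graph of treewidth
$t$ has at most $tn$ edges, and $t$ can be computed in time $2^{O(t^3)}n$ by
Bodlaender's algorithm~\cite{Bod96}. Outerplanar graphs have treewidth at most
two~\cite{Bod98}.

Two vertex sets \emph{touch} if some edge joins one to the other. A graph $K$ is a
\emph{minor} of $H$ if the vertices of $K$ can be assigned disjoint nonempty connected
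vertex sets of $H$, so that adjacent vertices receive touching sets. Wagner's
theorem~\cite{Wag} states that $H$ is planar if and only if neither $K_5$ nor
$K_{3,3}$ is a minor of $H$.

\subsection{Logic of graphs}

Formulas of the logic $\MSO_2$ may quantify over vertices, edges, vertex sets and edge
sets. They are built by Boolean connectives from equality, set membership, and the
relation $\inc(e,v)$ saying that $v$ is an endpoint of $e$. We use inclusion and the
Boolean operations on sets as abbreviations, and count each variable as one symbol
when measuring length.

\begin{lemma}[Courcelle's theorem~\cite{Cou,CE}]\label{lem:courcelle}
There is an algorithm that, given an $\MSO_2$ sentence of length $\ell$, an integer
$t$, and an $n$-vertex graph of treewidth at most $t$, decides whether the graph
satisfies the sentence in time $O(g(t,\ell)n)$, for a computable nondecreasing
function~$g$.
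\end{lemma}

\section{$1$-page drawings}

\subsection{Outlines}

Let $F$ be a set of edges on a vertex set $V$. An \emph{outline} of $F$ is a cactus
$R$ on $V$ such that each edge of $F$ has both endpoints in one block of $R$. This
block is unique, and we say that it \emph{carries} the edge. The edges of $R$ need not
belong to $F$. A \emph{conflict} is a pair of edges of $F$ that are carried by the
same cycle of $R$ and have four distinct endpoints alternating on that cycle.

When $V$ lies on a circle, the \emph{polygon} of a block is the convex hull of its
vertices; for a one-edge block it is a segment. We call $R$ \emph{convex} if each
block, drawn with straight edges, is the boundary of its polygon, and two polygons
intersect only in a common vertex. Every conflict of a convex outline is a crossing
pair of chords.

\begin{lemma}\label{lem:outline}
A set $F$ of chords of a circle with $c$ crossings has a convex outline with at most
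$4c$ edges outside $F$.
\end{lemma}

\begin{proof}
We use induction on $|F|$, the case $F=\emptyset$ being trivial. Isolated vertices can
be added to an outline freely, so assume that every vertex is an endpoint of a chord.
Call a vertex $u$ \emph{bad} if no chord at $u$ is crossed and no chord joins $u$ to
the next vertex clockwise.

If no vertex is bad, take the boundary of the convex hull of all the vertices. Each of
its sides that is missing from $F$ begins, in the clockwise direction, at an endpoint
of a crossed chord. There are at most $4c$ such endpoints.

Otherwise, let $u$ be bad, let $w$ be its first neighbor clockwise, and let $J$ be the
open clockwise arc from $u$ to $w$. Let $F'$ consist of the chords with an endpoint in
$J$, and let $F''=F\setminus F'$. Both sets are nonempty, since $J$ contains a vertex
and $uw\in F''$. A chord of $F'$ cannot end at $u$, by the choice of $w$, and cannot
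cross $uw$, because $u$ is bad. Thus all endpoints of $F'$ lie in $J\cup\{w\}$, while
no endpoint of $F''$ lies in $J$. It follows that the convex hulls of $F'$ and $F''$
have no common point other than possibly $w$.

Apply the induction hypothesis to $F'$ and to $F''$, each on its own set of endpoints.
The two outlines share at most one vertex, so their union is a cactus with the same
blocks, and it is a convex outline of $F$. The numbers of crossings in $F'$ and $F''$
sum to at most $c$, which gives the bound.
\end{proof}

\subsection{Crossings vs treewidth}

For a single page, the number of crossings also controls the treewidth. The stronger
bound $O(\sqrt{\pagecross_1(G)})$ appears in~\cite{BE14}, but the following is enough.

\begin{lemma}\label{lem:tw}
For every graph $G$, $\treewidth(G)\le\pagecross_1(G)+2$.
\end{lemma}

\begin{proof}
For each crossing of an optimal $1$-page drawing, delete one of its four endpoints.
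What is left is outerplanar and has a tree decomposition of width at most two. Add the
deleted vertices to every bag.
\end{proof}

\section{$2$-page drawings}

\subsection{Recovering the spine}

We will obtain a spine as a closed curve running between two forests.

\begin{lemma}\label{lem:spine}
Suppose that a graph embedded in the sphere consists of two disjoint nonempty forests
$T_1$ and $T_2$ and a matching $M$, each edge of which joins $T_1$ to $T_2$. Then some
simple closed curve separates $T_1$ from $T_2$ and meets each edge of $M$ exactly once.
\end{lemma}

\begin{proof}
Let $Q$ be the graph obtained by deleting the edges of $T_1$. It is a forest, because
it consists of $T_2$ together with additional leaves and isolated vertices.

We enlarge $T_1$ to a tree $U$ that meets $Q$ only in the vertices of $T_1$. Start
with $U=T_1$. While $U$ is disconnected, choose vertices of $T_1$ in two different
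components of $U$, and join them by an arc whose interior avoids $Q$. A minimal subarc
joining two different components of $U$ has its interior disjoint from $U$. Adding
this subarc to $U$ reduces the number of components and creates no cycle.

Once $U$ is a tree, a thin neighborhood of it is a disk that avoids $T_2$ and meets
each edge of $M$ in an initial segment. The boundary of this disk is the required
curve.
\end{proof}

\subsection{Structural characterization}

Let $E_1,E_2$ be a partition of the edges of $G=(V,E)$, either part of which may be
empty, and let $R_i$ be an outline of $E_i$ on $V$. The \emph{wheel graph} $H$ of
these outlines is constructed as follows. Take disjoint copies of $R_1$ and $R_2$,
writing $v_i$ for the copy of $v$ in $R_i$. For each $v\in V$ add a \emph{rung}
$v_1v_2$. Finally, for each block of $R_i$ that carries at least one edge of $E_i$,
add a new vertex, its \emph{hub}, joined by \emph{spokes} to all vertices of the block.

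To see the purpose of the hubs, let $G=K_4$, let $E_1$ be a $4$-cycle, let $E_2$
contain the two diagonals, and let each page be its own outline. No crossing-free
drawing has these pages. Yet there are no conflicts, and without its hubs $H$ would be
a subdivision of $K_4$, which is planar. The hub of the $4$-cycle completes a
subdivision of $K_5$.

\begin{lemma}\label{lem:main}
The graph $G$ has a $2$-page drawing with pages $E_1,E_2$ and at most $k$ crossings if
and only if there are outlines $R_1$ of $E_1$ and $R_2$ of $E_2$ with the following
properties:
\begin{enumerate}
\item\label{p:extra} Each $R_i$ has at most $4k$ edges outside $E$.
\item\label{p:conflicts} The two outlines together have at most $k$ conflicts.
\item\label{p:planar} The wheel graph $H$ is planar.
\end{enumerate}
\end{lemma}

\begin{proof}
Given such a drawing, apply Lemma~\ref{lem:outline} to each page. This gives
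Property~\ref{p:extra}, and also Property~\ref{p:conflicts}, since every conflict is a
crossing. Draw each outline in its own disk, putting each hub and its spokes inside
the corresponding polygon, or alongside it if the polygon is a segment. Make the two
disks the ends of a cylinder, and draw the rungs as parallel segments along its side.
This embeds $H$ in a sphere, proving Property~\ref{p:planar}.

Conversely, suppose that the outlines exist, and fix an embedding of $H$. Let $T_i$
consist of the vertices $v_i$ and the hubs and spokes of $R_i$. It is a subgraph of
the vertex--block incidence graph of $R_i$, and hence a forest. Ignoring the edges of
the two cacti, apply Lemma~\ref{lem:spine} to $T_1$, $T_2$ and the rungs. The
resulting curve bounds two disks $D_1\supset T_1$ and $D_2\supset T_2$. Use it as the
spine, placing each vertex $v$ at the point where the curve meets the rung $v_1v_2$,
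and use $E_1,E_2$ as the pages. By Property~\ref{p:conflicts}, it suffices to show that
every crossing of this drawing is a conflict.

An edge $ab\in E_i$, carried by a block with hub $h$, determines an arc
$a,a_i,h,b_i,b$ in $D_i$, made of two spokes and parts of two rungs. Suppose that
$ab,cd\in E_i$ have four distinct endpoints that alternate on the spine. Then their
arcs must intersect, which is possible only if they use the same hub $h$. So the two
edges are carried by the same block $B$, which has at least four vertices and is
therefore a cycle. In the disk $D_i$, the cyclic order of $a,b,c,d$ on the spine is
the order of their four spokes around $h$. In the embedding of $H$, these spokes lie
in one of the two disks bounded by $B$, so their order around $h$ is also the order of
$a_i,b_i,c_i,d_i$ on $B$, up to reversal. Hence the endpoints alternate on $B$, and
the two edges form a conflict.
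\end{proof}

\subsection{Logical characterization}

Property~\ref{p:extra} was not needed to recover the drawing. Its role is to let a
formula quantify over the outlines.

\begin{lemma}\label{lem:formula}
Given $k\ge0$, one can construct an $\MSO_2$ formula $\formula{draw}_k(E_1,E_2)$ of
length $O(k+1)$ that holds in $G$ if and only if $E_1,E_2$ are the pages of a $2$-page
drawing of $G$ with at most $k$ crossings.
\end{lemma}

\begin{proof}
The formula states that $E_1,E_2$ partition $E$ and that outlines as in
Lemma~\ref{lem:main} exist. For $i=1,2$, we existentially quantify an edge set $S_i$
and vertices $a_{ij},b_{ij}$ for $1\le j\le4k$, and let $R_i$ be the graph on $V$ with
adjacency relation
\begin{multline*}
\formula{adj}_i(x,y)\equiv x\ne y\wedge
\Big[(\exists e\in S_i)\big[\inc(e,x)\wedge\inc(e,y)\big]\\
\vee\bigvee_{j=1}^{4k}\big[(x=a_{ij}\wedge y=b_{ij})\vee(x=b_{ij}\wedge y=a_{ij})\big]\Big].
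\end{multline*}
A pair with $a_{ij}=b_{ij}$ contributes no edge, so the graphs obtained in this way
are exactly those satisfying Property~\ref{p:extra}.

A vertex set $X$ is connected in $R_i$ when
\[
\formula{conn}_i(X)\equiv(\forall Y\subseteq X)\big[Y=\emptyset\vee Y=X\vee
(\exists x\in Y)(\exists y\in X\setminus Y)\,\formula{adj}_i(x,y)\big]
\]
holds. The vertex sets of blocks are the maximal sets $X$ that have at least two
elements and satisfy
$\formula{conn}_i(X)\wedge(\forall x)\,\formula{conn}_i(X\setminus\{x\})$. We require
that no vertex of a block have three neighbors in that block, and that each edge of
$E_i$ have both endpoints in some block of $R_i$. Together these say that $R_i$ is an
outline of $E_i$.

Two edges $ab,cd\in E_i$ form a conflict exactly when $a,b,c,d$ are distinct, lie in a
common block $X$ of $R_i$, and no connected subset of $X\setminus\{c,d\}$ contains
both $a$ and $b$. To express Property~\ref{p:conflicts}, we existentially quantify $k$
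pairs of edges, not necessarily distinct, and require every conflict to be one of
these pairs.

For Property~\ref{p:planar}, we represent a set of vertices of $H$ by a triple
$(X_1,X_2,Z)$. Here $X_i\subseteq V$ contains the vertices $v$ for which $v_i$ is in
the set, and $Z\subseteq E$ contains the edges carried by the blocks whose hubs are in
the set. Every edge is carried by one block, and the block of every hub carries an
edge. So this is a bijection onto the triples in which $Z$ contains either all or none
of the edges carried by each block, and that condition is expressible. Emptiness,
inclusion and the Boolean operations are expressed coordinate by coordinate. Two sets
$(X_1,X_2,Z)$ and $(X_1',X_2',Z')$ touch in $H$ exactly when, possibly after exchanging
them, one of the following holds:
\begin{itemize}
\item $X_1\cap X_2'\ne\emptyset$ (a rung);
\item $\formula{adj}_i(x,y)$ for some $i$, $x\in X_i$ and $y\in X_i'$ (a cactus edge);
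\item for some $i$, a block of $R_i$ contains a vertex of $X_i$ and carries an edge of
$Z'\cap E_i$ (a spoke).
\end{itemize}
A set is connected if every partition of it into two nonempty parts has parts that
touch. Quantifying over five or six triples, we can therefore state that $K_5$ or
$K_{3,3}$ is a minor of $H$. By Wagner's theorem, the negation of this statement is
Property~\ref{p:planar}.

The only parts of the formula that depend on $k$ are $O(k)$ existential quantifiers,
the list of conflicts, and a constant number of copies of $\formula{adj}_i$. Its
length is therefore $O(k+1)$.
\end{proof}

\section{Crossing minimization}

All three results of Bannister and Eppstein now follow from the formula
$\formula{draw}_k$.

\begin{theorem}\label{thm:two}
For some computable function $f$, the $2$-page crossing number of an $n$-vertex graph
$G$ can be found in time $O(f(k,t)n)$, where $k=\pagecross_2(G)$ and
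$t=\treewidth(G)$.
\end{theorem}

\begin{proof}
Compute $t$ by Bodlaender's algorithm. For $j=0,1,2,\ldots$, use
Lemma~\ref{lem:courcelle} to test the sentence
$(\exists E_1,E_2)\,\formula{draw}_j(E_1,E_2)$, and return the first $j$ for which it
holds. By Lemma~\ref{lem:formula}, this value is $k$. There are $k+1$ tests, each
taking time $O(g(t,O(k+1))n)$.
\end{proof}

\begin{theorem}\label{thm:planar}
For some computable function $f$, $2$-page planarity of an $n$-vertex graph of
treewidth $t$ can be tested in time $O(f(t)n)$.
\end{theorem}

\begin{proof}
Run the preceding algorithm, stopping after the test for $j=0$.
\end{proof}

\begin{theorem}\label{thm:one}
For some computable function $f$, the $1$-page crossing number of an $n$-vertex graph
$G$ can be found in time $O(f(k)n)$, where $k=\pagecross_1(G)$.
\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:two} with the sentences
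$(\exists E_1,E_2)[E_2=\emptyset\wedge\formula{draw}_j(E_1,E_2)]$. It returns $k$, and
$t\le k+2$ by Lemma~\ref{lem:tw}.
\end{proof}

\section{Conclusion}

We have derived the fixed-parameter tractability of $1$-page and $2$-page crossing
minimization from one observation: a page with few crossings can be outlined by a
cactus that lies almost entirely within the graph. Although the resulting formula is
short, passing it through Courcelle's theorem still gives an impractical dependence on
the parameters. Could a dynamic program that builds the outlines directly compute
$\pagecross_2(G)$ in time $2^{O((k+t)\log(k+t))}n$? For three or more pages,
Lemma~\ref{lem:outline} still applies to each page separately, but the pages no longer
form a sphere, and we know of no substitute for the planarity of the wheel graph.

{\raggedright
}

\end{document}
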